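\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\bW}{\overline{W}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\begin{document}

\title[Detecting boundary slopes of Montesinos knots]{Detecting boundary slopes of Montesinos knots in the Character Variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every strict boundary slope of a small Montesinos knot is strongly detected by the character variety. For Montesinos knots of any length, so is every finite boundary slope which is not an even integer. We also give a non-fibered hyperbolic knot whose Seifert slope is not strongly detected.
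\end{abstract}

\maketitle

\section{Introduction}
Culler and Shalen \cite{CS} associate essential surfaces in a knot exterior to ideal points of its $\SL_2\C$ character variety. A basic problem is to decide how much of the topology is seen in this way. For two-bridge knots, Ohtsuki \cite{Oh} matched the ideal points with the surfaces of Hatcher and Thurston \cite{HT}, and every strict boundary slope is strongly detected. Chu \cite{Chu} showed that for the knots $J(2n,2n)$ a Seifert surface is detected even by the intersection points of components, and asked which slopes such points detect for other knots. On the other hand, Chesebro and Tillmann \cite{CT} found four-strand pretzel knots with a strict boundary slope that is not strongly detected. Their knots contain closed essential surfaces, and they asked the following.

\begin{question}\label{q}
Does some small knot have a strict boundary slope which is not strongly detected?
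\end{question}

After two-bridge knots, the standard source of small knots is the Montesinos knots, which are small exactly when they have length at most three \cite{Oe}. Their boundary slopes were computed by Hatcher and Oertel \cite{HO}, and every rational number occurs. Detection has been studied for particular families, notably by Mattman \cite{Ma} for the $(-2,3,n)$ pretzel knots and by Wang \cite{Wa} for certain punctured tori. Our main result answers Question \ref{q} for all Montesinos knots.

\begin{theorem}\label{main}
Let $K$ be a Montesinos knot of length three. A slope is strongly detected by the character variety of $K$ if and only if it is a strict boundary slope.
\end{theorem}

By \cite{CCGLS}, the strict boundary slopes of $K$ are therefore exactly the slopes of the sides of the Newton polygon of the nonabelian part of its $A$-polynomial. For longer knots we show that a failure of detection can occur only at even integers.

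\begin{theorem}\label{noneven}
Every finite boundary slope of a Montesinos knot which is not an even integer is strongly detected.
\end{theorem}

Theorem \ref{main} shows that the Seifert slope of a non-fibered small Montesinos knot is always detected. Dunfield, Friedl and Jackson \cite{DFJ} suspected that this should not be expected of all non-fibered hyperbolic knots. It already fails in length four.

\begin{theorem}\label{seifert}
The Montesinos knot $K(\frac23,\frac23,-\frac67,-\frac14)$ is hyperbolic and not fibered, but the slope $0$ is not strongly detected.
\end{theorem}

The proofs compare arbitrary actions on trees with those coming from representations. Every action determines a system of edgepaths, as in \cite{HT,HO}. Most representations are the solutions of a single equation $W=1$ on a curve, and the gluing condition of Hatcher and Oertel turns out to be $|W|=1$ for a non-archimedean absolute value. Every component of the set $|W|=1$ contains a point where $W=1$. The difficulty is that this point may fail to give an irreducible representation. We find the cases where this happens and show that no relevant action on a tree exists in them.

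Edgepaths, their twist and their reversibility are taken from \cite{HT,HO}. Our exceptional cases should be compared with the compressible surfaces of \cite[\S2]{HO}, although we do not use that classification. The Chebyshev roots in Lemma \ref{discs} go back to Ohtsuki. The use of Markov maps for rational tangles follows \cite{Bo,LS,Ch}, and representations like those of Lemma \ref{axis} appear in \cite{Ma,PP}. Chen \cite{Chen} has given equations for character varieties of Montesinos knots, and Segerman \cite{Se} proved a detection theorem for punctured torus bundles.

\subsection{Outline}
Section \ref{sec:prelim} contains background. In Section \ref{sec:trees} we attach edgepaths to an action on a tree and compute its slope. Section \ref{sec:variety} describes the character variety. We prove Theorems \ref{main} and \ref{noneven} in Section \ref{sec:proof}. Section \ref{sec:examples} treats two examples, the second being Theorem \ref{seifert}, and Section \ref{sec:final} has some final remarks.

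\section{Preliminaries}\label{sec:prelim}

\subsection{Boundary slopes and actions on trees}
Let $\Gamma$ be the group of a knot $K$ and $\mu$ a meridian. A boundary slope is \emph{strict} if it is the slope of a connected essential surface which is not a fiber. A slope is \emph{strongly detected} if, at some ideal point of a curve containing an irreducible character, it is the only slope with finite trace. Strongly detected slopes are strict boundary slopes \cite{CS}, \cite[\S1.3]{CGLS}. The meridian of a small knot is not a boundary slope \cite[Theorem 2.0.3]{CGLS}.

By an \emph{action} we mean an isometric action of $\Gamma$ on an $\R$-tree in which $\mu$ has translation length $1$. Its \emph{slope} is the number $\alpha$ such that the longitude translates the axis of $\mu$ by $-\alpha$. The dual tree of a connected essential surface of finite slope $\alpha$, suitably scaled, is an action of slope $\alpha$. If the surface is not a fiber then this action has no invariant line, since a knot exterior contains no semi-fiber.

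Let $\KK$ be the completed algebraic closure of $\C((k^{-1}))$, so that $|k|>1$. Fix $x\in\KK$ with $x^2=4-k^2$. A \emph{representation} will mean a homomorphism $\Gamma\to\SL_2\KK$ with $\tr\mu=x$. It gives an action on the Bruhat--Tits tree in which $g$ has translation length $\log^+|\tr g|/\log|k|$.

A finite slope $\alpha$ is strongly detected if and only if some irreducible representation has slope $\alpha$. In one direction, the tautological representation at the ideal point is defined over $\KK$. In the other, the peripheral eigenvalues of the representation give a branch at infinity of a nonabelian factor of the $A$-polynomial, hence a side of slope $\alpha$ of its Newton polygon, and \cite[Theorem 3.4]{CCGLS} applies.

\subsection{Analytic curves}\label{sub:analytic}
Let $W$ be a non-constant rational function on a smooth projective curve over $\KK$, regarded as a Berkovich space. We use the following consequences of the finiteness of $W$ and of the slope formula \cite{Be,BPR}.

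The function $\log|W|$ is piecewise linear along arcs. Each component of $\{|W|\le1\}$, and each component $Z$ of $\{|W|=1\}$, is arcwise connected and contains a zero of $W-1$. At a point of $Z$, the total slope of $\log|W|$ in the directions where it increases equals the total in the directions where it decreases. Call this number the \emph{flux} at the point. The number of zeros of $W-1$ on $Z$ is the sum of the fluxes. Finally, the number of poles in a component of $\{|W|>1\}$ is the total slope with which $\log|W|$ enters it.

\subsection{Montesinos knots}
We identify a vertex $p/q$ of the Farey graph with the vector $(q,p)$. A finite non-integral vertex $v$ is the sum of two adjacent vertices, its \emph{parents}. The neighbors of any vertex form a sequence indexed by $\Z$, in which consecutive terms are adjacent. A path has \emph{turn} $t$ at $v$ if it enters and leaves through neighbors whose indices differ by $t$. It is \emph{minimal} if all its turns are at least $2$, and \emph{reversible} if they all equal $2$. A single edge is reversible.

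A \emph{string} with product $c$ is a sequence $(g_j)_{j\in\Z}$ of conjugates of $\mu^{\pm1}$ with $g_jg_{j+1}=c$. It is determined by $(g_0,g_1)$, and $g_{j+2}=c^{-1}g_jc$. These are the Wirtinger generators along a twist region.

On the boundary of a tangle there are a curve $c_v$ and two disjoint arcs of each slope $v$. The meridians at the ends of the arcs give two strings $g,h$ with product $c_v$, which we call the \emph{frame} at $v$. It is well defined up to conjugation, reindexing, exchanging the strings and reversing orientations. The neighbor of $v$ with index $j$ is represented by $g_0^{-1}h_j$, and the frame at this neighbor is
\begin{equation}\label{move}
(g_0^{-1},h_j),\qquad (g_1,h_{j+1}^{-1}).
\end{equation}
In the new frame $v$ has index $0$, and the old neighbors $j\pm1$ have indices $\pm1$. Thus all frames are related by \emph{shifts} $h_j\mapsto h_{j+1}$ and \emph{transpositions}, the case $j=0$ of \eqref{move}. These are Conway's moves of adding a half twist and reflecting in a diagonal. At $\infty$ the neighbor with index $j$ is the integer $j$, and at an integer $m$ it is $m+1/j$.

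Let $K=K(r_1,\dots,r_n)$ be a Montesinos knot of length $n$, with $r_i\in\Q\setminus\Z$. As $K$ is a knot, $\sum r_i\ne0$. By the Wirtinger presentation, $\Gamma$ is generated by strings $a^1,\dots,a^n$ with a common product $c$. Here $a^{n+1}=a^1$, the pair $(a^i,a^{i+1})$ is the frame at $\infty$ of the $i$th tangle, and the relations say that $c_{r_i}=1$ in that tangle. We may change all the signs of the $r_i$, add to them integers with sum zero, and, if $n=3$, permute them.

\section{Actions on trees}\label{sec:trees}
Fix an action. Write $A(g)$ for the oriented axis of $g$, and $\sigma(v)$ for half the translation length of $c_v$. The number $\sigma(\infty)$ is the same for all tangles and is called the \emph{level}.

\subsection{Frames}
The following facts are the usual description of a product of two hyperbolic isometries of a tree \cite{CM}. Let $g$ be a string with product $c_v$, and put $\sigma=\sigma(v)$ and $I=A(g_0)\cap A(g_1)$.

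If the two axes are at distance $d>0$ then $\sigma=1+d$. If they overlap with opposite orientations then $\sigma=\max(0,1-|I|)$. Otherwise $\sigma=1$.

Suppose $\sigma>0$ and identify $A(c_v)$ with $\R$. The intervals $G_j=A(g_j)\cap A(c_v)$ are coherently oriented and $G_j=G_0-j\sigma$. If $\sigma\ne1$ they have length $\min(\sigma,1)$, and the facing ends of $G_0$ and $G_1$ are nearest points of the two axes. If $\sigma=1$ then $I\subset A(c_v)$ and $G_0=I+[0,1]$. If $\sigma>1$ then $g_j$ carries the gap on the left of $G_j$ to the gap on its right. Let $H_j$ be the intervals of the second string. The neighbor $j$ has $\sigma=1+\operatorname{dist}(G_0,H_j)$ if $G_0$ and $H_j$ have at most one common point, and it has $\sigma<1$ otherwise.

Suppose $\sigma=0$, and call $v$ \emph{elliptic}. The interval $J_g=\operatorname{Fix}(c_v)\cap A(g_j)$ is nonempty and independent of $j$. A point $o\in J_g\cap J_h$ is a \emph{center} of the frame. At a center, let $d_j$ and $d'_j$ be the directions towards $g_jo$ and $h_jo$. The axis of $g_j$ has forward direction $d_j$ and backward direction $d_{j+1}$. Hence $d_j\ne d_{j+1}$ and $d_{j+2}=c_v^{-1}d_j$, and likewise for $d'$.

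\begin{lemma}\label{center}
Let $v$ be elliptic. If there is no center then all neighbors of $v$ have the same $\sigma>1$. If there is a center then all have $\sigma\le1$, and the neighbor $j$ has $\sigma<1$ exactly when
\begin{equation}\label{parity}
d_i=d'_{i+j}\quad\text{for all even $i$, or for all odd $i$.}
\end{equation}
This cannot hold for two consecutive values of $j$.
\end{lemma}

\begin{proof}
If $J_g$ and $J_h$ are disjoint, the segment joining them is the bridge between $A(g_0)$ and every $A(h_j)$. Otherwise these axes pass through a center, and \eqref{parity} says that they overlap coherently. Two consecutive instances of \eqref{parity} would identify two consecutive directions.
\end{proof}

Call an elliptic frame \emph{tight at $j$} if $J_g=J_h=:J$ and $g_i=h_{i+j}$ on $J$ for all $i$. Then \eqref{parity} holds for both parities, at every center.

\begin{lemma}\label{tight}
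If a frame is tight at $0$ then the coherent overlap of $A(g_i)$ and $A(h_{i\pm2})$ is exactly $J$. If $r=v_0,\dots,v_\ell$ is a reversible path of elliptic vertices in a tangle of slope $r$, then the frame at $v_\ell$ is tight at $v_{\ell-1}$.
\end{lemma}

\begin{proof}
If the overlap continued beyond an end of $J$ then $c_v$ would fix that direction, and $J$ would continue too. For the second statement, the frame at $v_1$ has $g=h$. Suppose the frame at $v_{\ell-1}$ is tight at $0$, and let $(g',h')$ be the frame \eqref{move} with $j=\pm2$. Both of its strings have overlap $J$, and $g'_0=g_0^{-1}$ agrees with $h'_0=g_1$ on $J$. Hence $J_{g'}=J\cap g'_0J=J\cap h'_0J=J_{h'}$. On this interval $g'_0=h'_0$, and therefore $g'_i=h'_i$ for all $i$.
\end{proof}

\subsection{Edgepaths}
In a tangle of slope $r$, start at the elliptic vertex $r$ and pass to an elliptic parent for as long as possible. By Lemma \ref{center} this path is unique and minimal.

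If it reaches an integer $m$ we call it \emph{basic}. Its previous vertex is then $m+1/\nu$ with $|\nu|\ge2$, and we call $\nu$ its \emph{final turn}.

Otherwise it stops at a vertex $v$ with parents $v',v''$, where $0<\beta=\sigma(v')\le\sigma(v'')$. If $\beta\le1$ then $\sigma(v'')=1$, and we extend the path along a straight segment to $\omega=\beta v+(1-\beta)v'$. It remains minimal. If $\beta>1$ then $v=r$, and we extend it along a ray to $\omega=\beta v$.

The result is the \emph{edgepath} of the tangle. The edgepaths $\gamma=(\gamma_1,\dots,\gamma_n)$ form the \emph{system} of the action. For a basic system, ending at integers $m_i$, we put $N=\sum m_i$.

\begin{prop}\label{edge}
An edgepath is basic if and only if the level $q$ is at most $1$. If $q>1$ then $\omega=(q,p)$, where $H_0=G_0+p$ in the frame at $\infty$. Consequently $\sum p_i=0$ if $q>1$, and $N=0$ if $0<q<1$.
\end{prop}

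\begin{proof}
A basic path has $q\le1$ by Lemma \ref{center}. Suppose the path stops at $v$. We claim that $\sigma(u)=|\det(\omega,u)|$ for every $u$ in the arc of $\Q\cup\{\infty\}$ from $v'$ to $v''$ which misses $v$.

Consider the frame at $v'$, with $v$ at index $0$. The axes of $g_0$ and $h_0$ overlap coherently in length at least $1$. If $\beta<1$ they must leave $A(c_{v'})$ together, so $G_0=H_0$. The same holds if $\beta>1$, when $g=h$. If $\beta=1$ then $|G_0\cap H_0|\ge1$, while the translate $H_{\pm1}$ belonging to $v''$ only touches $G_0$. In each case the claim follows for the neighbors of $v'$ in the arc.

In a frame with $\sigma(u)>1$ and $H_0=G_0+p$, the neighbor $j$ has $\sigma=|p-j\sigma(u)|$ whenever either side is at least $1$. Each interior vertex $u$ of the arc has two consecutive neighbors nearer to $v$, one of them with $\sigma\ge1$, and their values determine $p$. The claim follows by induction, and at $u=\infty$ it gives $\omega=(q,p)$ with $q>1$.

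If $0<q<1$, the argument used for $\beta<1$ gives $G_0=H_m$ at $\infty$, that is $p=mq$. The offsets $p_i$ sum to zero because $a^{n+1}=a^1$.
\end{proof}

\subsection{The slope}
The \emph{twist} of a system is
\[
\tau(\gamma)=-2\sum_i\int_{\gamma_i}(q\,dp-p\,dq).
\]
A full edge contributes $2$ if it decreases $p/q$ and $-2$ if it increases it. The twist of an action is $\tau(\gamma)+2N$ at level $1$, and $\tau(\gamma)$ at all other levels. The next statement is the slope formula of \cite{HO}, for arbitrary actions.

\begin{prop}\label{twist}
There are a sign and an even integer $\tau_0$, depending only on $K$, such that an action of twist $\tau$ has slope $\pm(\tau-\tau_0)$.
\end{prop}

\begin{proof}
Choose points on the axes of $g_0,g_1,h_0,h_1$ in a frame of a rational tangle. Keep them under transpositions, and move the last two by $h_1^{-1}$ under a shift. Follow a sequence of moves to a frame with $g=h$. Let $\theta$ be the sum of the signed distances there from the points of $h$ to those of $g$, with a change of sign for each transposition made. Moving a point of $g$ forward increases $\theta$ at unit rate, and moving a point of $h$ forward decreases it.

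Up to a constant depending only on the moves, $\theta$ is the discrepancy between the chosen points under the Wirtinger identifications along the two strands. Use the same points of $a^i$ for both adjacent tangles. Then $\sum\theta_i$ is, up to a sign and a constant, the translation of the longitude.

Call a choice of nearest points on $A(g_0),A(g_1)$ and on $A(h_0),A(h_1)$ a \emph{marking}. Shifts preserve markings. If $\sigma<1$ the axes are oppositely oriented, so all markings give the same $\theta$. Start at $r$ with $\theta=0$ and follow the edgepath. At each elliptic vertex put all four points at a center, or at the ends of the bridge if there is none. This is also a marking of the next frame, so $\theta$ remains $0$.

For a basic system we arrive at $\infty$ in this way. If $q<1$ the markings of adjacent tangles can be matched without changing $\theta$. If $q=1$ and $o_i\in A(c)$ is the last center in the $i$th tangle, then this tangle marks $a^i$ at $o_i$ and $a^{i+1}$ at $o_i+m_i$. Matching adds $-2\sum(o_{i+1}-o_i-m_i)=2N$.

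If $q>1$ we arrive at $v'$ and continue to $\infty$ through vertices with $\sigma>1$. Before each transposition we move the points to the facing ends of $G_0,H_0$ and of $G_1,H_1$. This adds $\pm2\min(\sigma,1)$ to $\theta$, with the plus sign when $H_0$ is to the right of $G_0$. Thus $\theta=\pm2\min(\beta,1)+\text{constant}$. In the frame at $v'$, with $v$ at index $j$ and $\beta<1$, we have $\omega=\beta(1,j)+(1-\beta)(0,\sgn j)$ and
\[
d\theta=2\sgn(j)\,d\beta=-2\det(\omega,d\omega).
\]
This identity is preserved by both moves. As $\beta\to0$ the first correction disappears and the others become those for the endpoint $v'$. So $\theta$ is continuous along minimal paths, and $\sum\theta_i$ is the twist plus a constant.

The action of $\Gamma$ on $\R$ by translations has slope $0$ and level at most $1$. Its twist $\tau_0$ is therefore even.
\end{proof}

At level $1$ put $I^i=A(a^i_0)\cap A(a^i_1)\subset A(c)$.

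\begin{lemma}\label{intervals}
At level $1$, the intervals $I=I^i$ and $I'=I^{i+1}-m_i$ meet. If $\nu_i=-2$ then $\sup I=\inf I'$, and if $\nu_i=2$ then $\inf I=\sup I'$. If $\nu_i=-3$ and $\gamma_i$ is reversible, then $\inf I\le\inf I'$ and $\sup I\le\sup I'$.
\end{lemma}

\begin{proof}
Every center of the frame at $m_i$ lies in $I\cap I'$. By \eqref{move}, $I$ continues forward from it exactly when $d_1=d'_0$, and $I'$ continues backward exactly when $d_2=d'_1$. Either case of \eqref{parity} with $j=-2$ rules out both. The case $\nu_i=2$ is symmetric.

In the last case the frame is tight at $-3$, and the two conditions become $d_1=d_3$ and $d_2=d_4$. These say that $J$ continues in the same direction. Hence $\sup I=\sup J$ and $\inf I'=\inf J$.
\end{proof}

\section{Character varieties of Montesinos knots}\label{sec:variety}

\subsection{Rational tangles}
A \emph{Markov map} is a function $\phi:\Q\cup\{\infty\}\to\KK$ such that
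\[
\phi(u)^2+\phi(v)^2+\phi(w)^2-\phi(u)\phi(v)\phi(w)=k^2,\qquad \phi(w)+\phi(w')=\phi(u)\phi(v)
\]
for adjacent Farey triangles $uvw$ and $uvw'$. It is \emph{trivial} if all its values are $0$ or $\pm k$. Write $t=\phi(\infty)=\lambda+\lambda^{-1}$ and
\[
w=\frac{\phi(1)-\lambda\phi(0)}{\phi(1)-\lambda^{-1}\phi(0)}.
\]

\begin{lemma}\label{matrices}
Let $\phi(r)=0$ and $t^2\ne k^2$. Let $\Lambda,R\in\SL_2\KK$ satisfy $\tr\Lambda=t$, $\tr R=0$ and $\tr\Lambda R=x$. Put $M=\phi(1)-\phi(0)\Lambda$. Then
\[
g_j=\Lambda^{1-j}R\Lambda^j,\qquad h_j=Mg_jM^{-1}
\]
is a frame at $\infty$ with $c_r=1$ and with $\tr c_v=2-\phi(v)^2$ for all $v$.
\end{lemma}

\begin{proof}
We have $\det M=k^2-t^2\neq0$. By continuity we may assume that $t^2\ne4$ and $\Lambda=\operatorname{diag}(\lambda,\lambda^{-1})$. Write $\phi(m)=A\lambda^m+B\lambda^{-m}$, so that $w=-B/A$. The off-diagonal entries $u,l$ of $R$ satisfy
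\begin{equation}\label{ul}
ul=\frac{k^2-t^2}{t^2-4}=-AB.
\end{equation}
Let $P=\left(\begin{smallmatrix}0&-u/A\\A/u&0\end{smallmatrix}\right)$, $Q=P^{-1}\Lambda$ and $Y=RP$. Then $P,Q,R$ all have square $-1$, the diagonal of $Y$ is $(A,B)$, and $MRM^{-1}=PRP$. It follows that both strings have product $-\Lambda^2$ and that $g_0^{-1}h_0=-Y^2$.

The shifted frame comes in the same way from the triple $(P\Lambda,\Lambda^{-1}Q,R)$, and the transposed frame from $(-P,-P^{-1}RP,-PQP^{-1})$. These replace $(\Lambda,Y)$ by $(\Lambda,Y\Lambda)$ and $(Y,\Lambda)$. Hence $c_v=-\Lambda_v^2$, where $\Lambda_v$ is the primitive word of slope $v$ in $\Lambda$ and $Y$. The traces of the $\Lambda_v$ agree with $\phi$ at $\infty,0,1$, and so everywhere. In particular $\Lambda_r^2=-1$.
\end{proof}

The group of a rational tangle is free on two meridians, so its characters with meridian trace $x$ form a line, parametrized by $\tr c_v$ for a neighbor $v$ of $r$. Therefore every such character has a Markov map with $\phi(r)=0$, and every such Markov map has an edgepath. It is read from
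\[
\sigma(v)=\log^+|\phi(v)|/\log|k|.
\]
Reducible characters have trivial Markov maps. At level $q>1$ the matrix $M$ translates $A(c)$ by $p$, so $|w|=|k|^{\pm2p}$, the sign depending only on whether $|\lambda|>1$.

\subsection{The curve}
Let $C$ be the smooth projective model, possibly disconnected, of the curve of tuples $(\lambda,\phi_1,\dots,\phi_n)$ with $\phi_i(r_i)=0$ and $\phi_i(\infty)=\lambda+\lambda^{-1}$. Put $W=\prod w_i$. Since $\sum r_i\ne0$, this function has a zero or a pole wherever $\lambda$ does. In particular it is non-constant on every component. Write $\prod M_i=E+F\Lambda$, so that
\begin{equation}\label{F}
W-1=(\lambda-\lambda^{-1})F/(E+F\lambda^{-1}).
\end{equation}
A \emph{solution} is a point of $C$ with $\lambda\ne0,\infty$ at which either $t^2\ne k^2$ and $F=0$, or else $n=3$, $t^2=k^2$ and $W=1$. So for $n=3$ every zero of $W-1$ is a solution, except the zeros forced by the factor $\lambda-\lambda^{-1}$.

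\begin{lemma}\label{solution}
At a solution, the $\phi_i$ are the Markov maps of a representation. It is irreducible if some $\phi_i$ is not trivial.
\end{lemma}

\begin{proof}
If $t^2\ne k^2$, apply Lemma \ref{matrices} with $R_{i+1}=M_iR_iM_i^{-1}$. As $\prod M_i$ is scalar, $R_{n+1}=R_1$.

Suppose $t^2=k^2$. Near the point take $\Lambda$ diagonal, so that $u_{i+1}=w_iu_i$, and let $e$ be the order of vanishing of \eqref{ul}. The orders of $w_1,w_2,w_3$ lie in $[-e,e]$ and have sum zero. So we can choose the function $u_1$ in such a way that $u_1,u_2,u_3$ all have orders in $[0,e]$. Then all the $R_i$ are regular at the point, and their values give the representation.
\end{proof}

\subsection{Markov maps with a given edgepath}
Let $f_0=0$, $f_1=1$ and $f_{j+1}(y)=yf_j(y)-f_{j-1}(y)$ for $j\in\Z$. Then $f_{-j}=-f_j$ and $f_j^2-1=f_{j-1}f_{j+1}$. The roots of $f_j$ are the numbers $2\cos(\pi i/j)$ with $0<i<|j|$.

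\begin{lemma}\label{discs}
Let $r=v_0,\dots,v_\ell$ be a minimal path with turns $n_1,\dots,n_{\ell-1}$. The Markov maps with $\phi(r)=0$, $|\phi(v_j)|\le1$ for $j<\ell$, and $|\phi(v_\ell)|<|k|$ form $2\prod(n_j-1)$ disjoint discs. They are indexed by a sign and by roots $\zeta_j$ of $f_{n_j}$, with $|\phi(v_j)-\zeta_j|<1$. The function $y=\phi(v_\ell)$ maps each disc isomorphically onto $\{|y|<|k|\}$. A disc contains a trivial map exactly when all $\zeta_j=0$, and this map is then the point $y=0$.
\end{lemma}

\begin{proof}
For $\ell=1$ the third value on a triangle is $\pm\sqrt{k^2-y^2}$. Suppose the statement holds for $\ell$, and number the neighbors of $v_\ell$ from $v_{\ell-1}$. Their values are $z_i=z_1f_i(y)-z_0f_{i-1}(y)$, where $|z_0|\le1$ and $z_1/k$ reduces to $\pm1$. So on $|y|\le1$ the function $z_i/k$ reduces to $\pm f_i(y)$. The roots of $f_i$ are simple, and Hensel's lemma gives the induction step. A trivial map in a disc vanishes at every $v_j$. Conversely, the maps vanishing at $v_0$ and $v_1$ are trivial, and they vanish at every $v_j$ when all turns are even.
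\end{proof}

If the path is not reversible we can thus choose a disc with no trivial map. We always do so unless we are counting all the discs.

Consider a disc of a basic path with final turn $\nu$, normalized to end at $0$. On $|y|\le1$ let $s$ and $\overline w$ be the reductions of $t/k$ and $w$, taking $|\lambda|>1$. The numerator of $w$ equals $\lambda^{-1}\phi(0)-\phi(-1)$, so the proof above gives
\begin{equation}\label{reduction}
s=\pm f_\nu(y),\qquad \overline w=-\frac{f_{\nu+1}(y)}{f_{\nu-1}(y)}=\frac{f_{\nu+1}(y)^2}{1-s^2}=1-\frac{yf_\nu(y)}{f_{\nu-1}(y)}.
\end{equation}
Either sign can be obtained by changing signs in $\phi$. For a path ending at $m$, the function $w$ is multiplied by $\lambda^{2m}$.

The numerator and denominator of $w$ have product $k^2-t^2$, and they vanish together only at a trivial map. This locates the zeros and poles of $w$, which all lie over $t=\pm k$. There is one simple zero near each nonzero root of $f_{\nu+1}$, and one simple pole near each nonzero root of $f_{\nu-1}$. If $\nu$ is odd there are also one zero and one pole near $y=0$, except in a disc containing a trivial map, where they cancel. At all these zeros and poles $t$ is a local coordinate.

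\begin{lemma}\label{lift}
Let $n=3$, and choose discs for a basic system with $N=0$. Let $\eta=(\eta_1,\eta_2,\eta_3)\in\C^3$ be a point of the curve $s=\pm f_{\nu_i}(y_i)$, with at most one $\eta_i$ critical for $f_{\nu_i}$. Suppose $\bW=\prod\overline w_i$ is not identically $1$ near $\eta$. Then there is a solution reducing to $\eta$ in each of the following cases.
\begin{enumerate}
\item $s(\eta)\ne0$ and $\bW(\eta)=1$.
\item $s(\eta)\ne0$, $\bW(\eta)$ is finite, and $W$ has a pole reducing to $\eta$.
\item $s(\eta)=0$ and $\bW-1$ vanishes to order at least $2$ at $\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triples of Markov maps reducing to $\eta$ form a disc. In the first two cases, Weierstrass preparation shows that the number of zeros minus the number of poles of $W-1$ on it is the order of $\bW-1$ at $\eta$. In the third case, \eqref{F} shows that $F/k^2$ reduces to a unit times $(\bW-1)/s$.
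\end{proof}

A basic path is \emph{flat} if it is reversible and $|\nu|=2$, that is, if its extension to $\infty$ is reversible.

\begin{lemma}\label{axis}
Let $n=3$, and let $\gamma$ be a basic system with no flat path. Then there is an irreducible representation of level $0$ with system $\gamma$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{discs} to the extended paths, to get nontrivial Markov maps with $t=0$. The corresponding frames have $c=1$, so each is an irreducible pair $(g_0,h_0)$, determined up to conjugacy by its traces. There are three matrices in $\SL_2\KK$ with any prescribed traces and pairwise traces. We take them for $a^1_0,a^2_0,a^3_0$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}
Call a number \emph{detected} if it is the twist of an irreducible representation. Fix the action dual to a connected essential surface of finite slope which is not a fiber. Let it have system $\gamma$, level $q$ and twist $\tau$. By Proposition \ref{twist}, Theorem \ref{main} will follow if we show that $\tau$ is detected when $n=3$.

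\subsection{Level greater than one}

\begin{lemma}\label{slide}
Suppose $q>1$ and $\tau$ is not detected. Then $\gamma$ is the system of a point of $C$ with $|W|=1$. Along any arc in $\{|W|=1\}$ from such a point, the twist is constant until the level reaches $1$, and some arc does reach level $1$. There the system is basic, with twist $\tau$ and with
\begin{equation}\label{balanced}
N=0,\qquad \sum_i\frac1{\nu_i-\sgn\nu_i}=0.
\end{equation}
\end{lemma}

\begin{proof}
Choose $t\in\KK$ with $|t|=|k|^q$. If $\gamma_i$ ends on the ray of $r_i$, every $\phi_i$ with $\phi_i(\infty)=t$ has edgepath $\gamma_i$. Otherwise $\gamma_i$ ends on an edge from $v$ to $v'$, at a point other than $v$. Take a disc for the path to $v'$. By Proposition \ref{edge}, $|\phi_i(\infty)|$ is a constant times a positive power of $|y|$ on $1<|y|<|k|$. So $\phi_i(\infty)$ takes the value $t$ on the disc, and the edgepath there is $\gamma_i$. Since $\sum p_i=0$, the resulting point of $C$ has $|W|=1$.

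Along an arc in $\{|W|=1\}$ of level greater than $1$, the endpoints move piecewise linearly with $\sum p_i=0$. Hence $\sum(q\,dp_i-p_i\,dq)=0$ and the twist is constant. There is an arc leading to a zero of $W-1$. If it stayed above level $1$, Lemma \ref{solution} would detect $\tau$. So it reaches level $1$. The last edge of a basic path has $p=mq+(q-1)/(\nu-\sgn\nu)$, which gives \eqref{balanced}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{noneven}]
Basic systems have even twist. So a surface whose slope is not an even integer has $q>1$, and its twist is detected by Lemma \ref{slide}.
\end{proof}

For the rest of this section $n=3$.

\subsection{Basic systems with $N\ne0$}
We may assume $N>0$. By Proposition \ref{edge} the level is $0$ or $1$.

\begin{lemma}\label{level0}
If $N>0$ and $q=0$ then $\tau$ is detected.
\end{lemma}

\begin{proof}
Suppose $N\ge2$, and choose discs for the paths extended to $\infty$. On $|t|\le1$ the matrix $M_i=(\phi_i(m_i+1)-\phi_i(m_i)\Lambda)\Lambda^{m_i}$, divided by $k$, reduces to $\pm\Lambda^{m_i}$. So $F/k^3$ reduces to $\pm f_N(t)$, and there is a solution near $t=2\cos(\pi/N)$. It is irreducible unless $N=2$ and all three paths are flat.

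In that case the three frames at $\infty$ of our action are tight, with a common interval $J$, and $a^1_j=a^1_{j+2}$ on $J$. For $o\in J$ this says that $c$ fixes $a^1_jo$, so $a^1_jo\in J$. Thus $J$ is a line and is the axis of every generator. This contradicts the absence of an invariant line.

Suppose $N=1$. By Lemma \ref{axis} we may assume that $\gamma_1$ is flat. The intervals $J_{a^i}$ meet pairwise, so they have a common point. At this point the first frame is tight, so the directions of $a^2$ are those of $a^1$ shifted by $m_1$. The other two tangles now give the relation \eqref{parity} between $a^3$ and $a^1$ for the indices $m_3$ and $-m_1-m_2$. These are consecutive, which is impossible.
\end{proof}

\begin{lemma}\label{level1}
If $N>0$ and $q=1$ then $\tau$ is detected.
\end{lemma}

\begin{proof}
Say that a path has type U if $\nu=-2$, type R if it is reversible and $\nu=-3$, and type D otherwise.

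Suppose there are more paths of type D than of type U. By the discussion after \eqref{reduction}, we can choose Markov maps over $t=k$ as follows. For type D take a zero of $w$, whose residue disc contains no trivial map. For type U take a pole, and for type R take the trivial map, at which $w$ is finite and nonzero. Then $W$ vanishes at any point of $C$ above this triple with $|\lambda|>1$. On the boundary of the set of points with the same reductions of $y_1,y_2,y_3$ and $\lambda/k$, we have $|W|=|k|^{2N}>1$. So this set contains a component of $\{|W|\le1\}$, and hence a solution. It is irreducible, of level $1$, and has system $\gamma$.

We show that the remaining cases do not occur. Put $\tilde I^i=I^i-(m_1+\dots+m_{i-1})$, so that $\tilde I^4=\tilde I^1-N$. If no path has type D, then by Lemma \ref{intervals} both ends of $\tilde I^i$ are nondecreasing in $i$. So every $I^i$ is all of $A(c)$, which is then an invariant line. Otherwise we may assume that only $\gamma_3$ has type D and that another path has type U. Then $\sup\tilde I^1$ is finite and $\sup\tilde I^1\le\inf\tilde I^3\le\sup\tilde I^4$, contradicting $N>0$.
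\end{proof}

\subsection{Basic systems with $N=0$}
Normalize so that all $m_i=0$. By Lemma \ref{axis} and symmetry we need only consider systems in which $\gamma_1$ is reversible and $\nu_1=2$.

\begin{prop}\label{list}
The twist of such a system is detected, except possibly when, up to exchanging $\gamma_2$ and $\gamma_3$, one of the following holds.
\begin{enumerate}
\item $\nu_2=-2$, $\nu_3$ is odd, and $\gamma_3$ is reversible.
\item $\nu_2=-2$, $\nu_3$ is even, and $\gamma_2,\gamma_3$ are reversible.
\item $(\nu_2,\nu_3)=(-3,-4)$ and $\gamma_2$ is reversible.
\item $(\nu_2,\nu_3)=(-3,-5)$ and $\gamma_2,\gamma_3$ are reversible.
\item $(\nu_2,\nu_3)=(-3,-3)$.
\end{enumerate}
\end{prop}

\begin{proof}
We have $\overline w_1=1-s^2$. We apply Lemma \ref{lift}. In every application either some $\eta_i$ is nonzero or some disc has no trivial map, so the solution is irreducible.

\emph{Suppose neither $\nu_2$ nor $\nu_3$ is $-2$ or $-3$.} Let $|\nu_2|\le|\nu_3|$. If both equal $2$ then $\bW=(1-s^2)^3$, which equals $1$ at some $s\ne0$. Otherwise start at $s=0$ and $y_i=2\cos(\pi/|\nu_i|)$, and let $s$ increase to $1$ through real values. Choose the signs so that $y_2$ moves to $2\cos(\pi/|\nu_2+1|)$ and $y_3$ moves to $2\cos(\pi/|\nu_3-1|)$. No critical point is met while $s<1$. By \eqref{reduction},
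\[
\bW=1+\bigl(2\cos(\pi/|\nu_3|)-2\cos(\pi/|\nu_2|)\bigr)s+O(s^2).
\]
At $s=1$ the factors $\overline w_1,\overline w_2$ have simple zeros and $\overline w_3$ has at most a simple pole, so $\bW\to0$. If $|\nu_2|<|\nu_3|$ then $\bW=1$ at some $s\in(0,1)$. If $|\nu_2|=|\nu_3|$ then case (3) of Lemma \ref{lift} applies.

\emph{Suppose $\nu_2=-2$.} Then $\bW=\overline w_3$. If $\nu_3$ is even, $\bW-1$ has a double zero at $y_3=s=0$. The solution is irreducible if some path is not reversible. If $\nu_3$ is odd and $\gamma_3$ is not reversible, then $w_3$ has a pole near $y_3=0$. There the zero of $w_1$ cancels the pole of $w_2$, so case (2) applies.

\emph{Suppose $\nu_2=-3$ and $\nu=\nu_3\ne-2,-3$.} Take $s=y_2^2-1$. Then $\overline w_1\overline w_2=1+s$, and
\[
\bW-1=\frac{s\,(1\pm f_{\nu+2}(y_3))}{1-s},
\]
where the sign is that in $s=\pm f_\nu(y_3)$. If $|\nu+3|\ge3$, let $\eta_3=2\cos(\pi/|\nu+3|)$. Then $f_{\nu+2}(\eta_3)=\pm1$, and we choose the sign so that the second factor vanishes. The recursion gives $s=1-\eta_3^2\ne1$. If $\eta_2=0$ then $s=-1$ and $\eta_3=\sqrt2$ is not critical. So case (1) or case (3) applies.

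There remain $\nu=-4,-5$. If $\gamma_2$ is not reversible, take its pole near $y_2=0$ together with a pole of $w_3$ near a nonzero root of $f_{\nu-1}$. If $\nu=-5$ and $\gamma_3$ is not reversible, take its pole near $y_3=0$ together with the pole of $w_2$ near $y_2=\sqrt2$. In both situations case (2) applies.
\end{proof}

\begin{lemma}\label{common}
In an action with a basic system and all $m_i=0$, the three frames at $0$ have a common center.
\end{lemma}

\begin{proof}
The $i$th frame has product $X_i^{-1}=(a^i_0)^{-1}a^{i+1}_0=a^i_1(a^{i+1}_1)^{-1}$. The three axes $A(a^i_0)$ overlap pairwise, coherently and in length at least $1$. The intersection of three such lines in a tree is the intersection of some two of them. So it has length at least $1$, and it contains a point fixed by every $X_i$. The same holds for the axes $A(a^i_1)$. Any two of the six axes pass through a center of one frame. Hence these axes and the three fixed trees meet pairwise, and so they have a common point.
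\end{proof}

At a common center let $d^i_j$ and $d'^i_j$ be the directions of the $i$th frame. The element $X_i$ raises $j$ by $2$, and $X_3X_2X_1=1$. The directions $e=d^i_1$ and $e'=d'^i_1$ do not depend on $i$, and we have $d^i_2=d^{i+1}_0$ and $d'^i_2=d'^{i+1}_0$. Put $d=d^1_0=d^3_2$. As the first frame is tight at $2$,
\begin{equation}\label{first}
d=d'^2_0,\qquad e=X_1e',\qquad d\ne e,\qquad d\ne e'.
\end{equation}

\begin{lemma}\label{exclude}
Cases (1)--(4) of Proposition \ref{list} do not occur for an action with no invariant line.
\end{lemma}

\begin{proof}
Let $\nu_2=-2$. By \eqref{parity}, either $d^2_2=d'^2_0$ or $X_2e=e'$. By \eqref{first}, $X_3$ fixes $d$ in the first situation and $e'$ in the second.

In case (1) the third frame is tight at an odd index. So $d$ and $e'$ lie in the same orbit of $X_3$, and $d=e'$, a contradiction.

In case (2) both relations hold, so $X_3$ fixes $d$ and $e'$. Tightness of the third frame gives $e=e'$ and $d'^1_0=d'^3_0=d$. Hence every $X_i$ fixes $d$ and $e$, and these are the directions of all six axes. So the interval of common centers has no endpoint, and it is an invariant line.

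In cases (3) and (4), tightness of the second frame gives $X_2e=d$. Thus $X_3^{-1}e'=d$, that is $d'^3_{-1}=d^3_2$. This is \eqref{parity} for $j=-3$, which excludes $\nu_3=-4$. If the third frame is tight at $-5$ then also $d'^3_{-1}=X_3d$. So $e'=X_3d=d$, a contradiction.
\end{proof}

\subsection{The final turns $(2,-3,-3)$}
Call a system \emph{special} if, up to symmetry, it is as in case (5). Here $\bW$ can be identically $1$, and we have to look further along the paths.

Put $b_1=(1,1)$ and $b_2=b_3=(2,-1)$, with denominators $\delta_1=1$ and $\delta_2=\delta_3=2$. The path $\gamma_i$ ends by running along the line through $(1,0)$ with direction $b_i$. Let $u_i$ be the vertex at which it joins this line, let $B_i$ be the denominator of $u_i$, and let $B=\min B_i$. Give the neighbors $u_i-b_i$, $b_i$, $u_i+b_i$ of $u_i$ the indices $0,1,2$. If $u_i\ne r_i$, the previous vertex of $\gamma_i$ has an index $j_i$, with $j_i\ge3$ or $j_i\le-2$.

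\begin{prop}\label{count}
Suppose $\tau$ is not detected. Then every special system with twist $\tau$ satisfies the following, up to exchanging $\gamma_2$ and $\gamma_3$.
\begin{enumerate}
\item $B_2<B_1$, $B_2<B_3$, and $\gamma_3$ is reversible.
\item Either $u_2=r_2$, or $j_2=3$, or $j_2=4$ and the part of $\gamma_2$ ending at $u_2$ is reversible.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Z$ be the set of points with $|W|=1$ whose system has twist $\tau$ and is either special or of level greater than $1$. Cases (1)--(4) of Proposition \ref{list} do not satisfy \eqref{balanced}. So the proof of Lemma \ref{slide} shows that $Z$ is a union of components of $\{|W|=1\}$. Every solution in $Z$ would be irreducible, since in a special system a trivial $\phi_1$ has $t=0$ and a trivial $\phi_2$ has $t^2=k^2$. So $Z$ contains no solution.

For a special system $\gamma$, let $D(\gamma)$ be the number of triples of Markov maps with system $\gamma$ over a general $t$ with $|t|\le|k|$. The only zeros of $W-1$ on $Z$ are simple zeros over $\lambda=\pm1$, so the total flux of $Z$ is $\sum_\gamma2D(\gamma)$. We now estimate the flux due to each $\gamma$, in units of $2D(\gamma)$.

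\emph{Flux at level $1$.} For $i=2,3$ let $4\pi_i$ be the proportion of the discs of $\gamma_i$ which contain no trivial map. Over each of the four values of $\lambda$ with $t^2=k^2$, count the Markov maps with path $\gamma_i$ with multiplicity. Half of them lie near $y_i^2=2$ and half near $y_i=0$. So for $|\lambda|>1$ a proportion $\frac12+\pi_i$ of them are poles of $w_i$. If $w_2$ and $w_3$ both have poles, so does $W$. Replacing $\lambda$ by $\lambda^{-1}$ inverts $W$ and preserves flux. By Section \ref{sub:analytic}, the flux at level $1$ is therefore at least
\[
2(\tfrac12+\pi_2)(\tfrac12+\pi_3)\ge\tfrac12+\pi_2+\pi_3.
\]

\emph{Flux at level $B$.} Suppose $B_i=B$. Consider the directions at level $B$ in which the $i$th path leaves $u_i$ towards $b_i$, while the others follow their lines. They start at points of $Z$. This edge changes $dp_i/dq$ by $1/(\delta_i(B-\delta_i))$. Each of its discs has degree $B-\delta_i$ over $t$, whereas the discs along the line have degree $\delta_i$. By Lemma \ref{discs}, these directions have total slope
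\[
\varepsilon_i=\frac2{\delta_i^2}\cdot\frac{|j_i-1|-1}{|j_i|-1},\qquad\text{or}\qquad\varepsilon_i=\frac2{\delta_i^2}\quad\text{if }u_i=r_i.
\]
For $i=2$ and $i=3$ the slopes have the same sign, so they may be added.

Different special systems may agree above level $B$, and then they share this flux. Such a system is determined by which of its paths has $\delta=1$, because a vertex has at most one parent of denominator $2$ and $\sum dp_i/dq=0$. So at most three systems share it. If $B_1>B$ there is no sharing, since $\gamma_1$ cannot leave its line at level $B$ and remain minimal.

\emph{Comparison.} If $B_1=B$ then $u_1=r_1$ or $j_1=-2$, so $\varepsilon_1\ge2$. The flux due to $\gamma$ is then at least $\frac12+\frac23>1$. Otherwise we may assume $B_2=B$. We have the following bounds.
\[
\begin{array}{c|ccccc}
&u_2=r_2&j_2\le-2&j_2=3&j_2=4&j_2\ge5\\\hline
\varepsilon_2&1/2&>1/2&1/4&1/3&\ge3/8\\
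\pi_2&0&\ge0&1/4&\ge1/6&\ge1/6
\end{array}
\]
Thus $\varepsilon_2+\pi_2\ge\frac12$, with equality only under condition (2). So every $\gamma$ accounts for flux at least $1$, and hence exactly $1$. This forces (2), $\pi_3=0$ and $B_3>B$.
\end{proof}

\begin{prop}\label{rays}
Let $\gamma$ be a special system satisfying (1) and (2) of Proposition \ref{count}. No action has system $\gamma$, or the truncation of $\gamma$ at a level $q$ with $1<q\le B_2$.
\end{prop}

\begin{proof}
Suppose there is such an action, of level $q$, and put $L_i=(B_i-\max(q,1))/\delta_i$. Then $L_2<\min(L_1,L_3)$. We show that the numbers $L_i$ bound certain overlaps of axes, and that these bounds are incompatible.

\emph{Step 1: the frames at $b_i$.} In the $i$th tangle $\sigma(b_i)=1$, by Lemma \ref{center}. The vertices of the line are consecutive neighbors of $b_i$. Give index $0$ to an elliptic one, $u$. Let $I=[\alpha,\beta]$ and $I'=[\alpha',\beta']$ be the overlaps of the two strings, which contain the centers of $u$. Choose the direction of the coordinate so that replacing $u$ by $u-b_i$ translates $I'$ by $+1$. We call $\alpha$ and $\beta'$ the \emph{outer} ends. The coherent overlaps belonging to $u+b_i$ and $u-b_i$ meet $A(c_{b_i})$ in
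\[
O_+=[\alpha,\beta+1]\cap[\alpha'-1,\beta'],\qquad O_-=[\alpha-1,\beta]\cap[\alpha',\beta'+1].
\]
Take $u=u_i$. If $u_i=r_i$ then $I=I'$. Otherwise, for $i=1,3$ we have $j_i=-2$, and Lemma \ref{tight} gives $O_-\subset I\cap I'$. For $i=2$ we have $O_+\subset I\cap I'$, by Lemma \ref{center} if $j_2=3$ and by Lemma \ref{tight} if $j_2=4$. So at $u_i$,
\begin{equation}\label{ends}
\alpha\le\alpha',\ \ \beta\le\beta'\quad(i=1,3),\qquad\qquad \alpha\ge\alpha',\ \ \beta\ge\beta'\quad(i=2).
\end{equation}
If $q>1$, the position of the endpoint on the line gives $\beta-\alpha'=L_i$ at $u_i$. So $I$ and $I'$ have length at least $L_i$ for $i=1,3$, and at most $L_2$ for $i=2$.

If $q\le1$, pass to $u=0$, which translates $I'$ by $L_i$, and let $o$ be the common center. For $i=1,3$ both outer ends are at distance at least $L_i$ from $o$. For $i=2$ an outer end is at distance at most $L_2$ from $o$, provided the other interval stops at $o$ on that side.

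\emph{Step 2: four rays.} Write $a,a',a''$ for $a^1,a^2,a^3$. If $q\le1$, let $z=o$. If $q>1$, let $z$ be the left end of $A(a_0)\cap A(c)$. In both cases put $z_1=(a''_1)^{-1}z$.

If $q\le1$ then also $z_1=a_1^{-1}z=(a'_1)^{-1}z$. If $q>1$ then $p_1=q-1$ and $p_3=-(q-1)/2$. So on $A(c)$ the interval of $a'_1$ has right end $z$, and that of $a''_1$ is centered between $z-q$ and $z$. Hence $z_1=z-q$, which is where the intervals of $a'_2$ and $a_1$ touch. In either case we have four rays starting at $z$:
\begin{align*}
R_1&=\text{the backward ray of }a_0,& R_3&=a''_1(\text{the backward ray of $a_1$ from }z_1),\\
R_2&=\text{the forward ray of }a'_1,& R_4&=a''_1(\text{the forward ray of $a'_2$ from }z_1).
\end{align*}
In the frame $(g,h)$ at $0$, the vertex $b_1$ has index $1$, and $b_2,b_3$ have index $-2$. By \eqref{move}, the following are overlaps of strings at $b_i$, up to translation by elements of $\Gamma$.
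\[
\begin{array}{c|l|c}
\text{tangle}&\text{overlap}&\text{rays}\\\hline
1&A(g_0)\cap A(h_1)=A(a_0)\cap A(a'_1)&R_1,R_2\\
1&A(g_1)\cap A(h_2)=a'_1\bigl(A(a'_2)\cap A(a_1)\bigr)&R_4,R_3\\
3&A(g_1)\cap A(h_{-1})=A(a_0)\cap a''_1A(a_1)&R_1,R_3\\
2&A(g_2)\cap A(h_0)=a''_1A(a'_2)\cap A(a'_1)&R_4,R_2
\end{array}
\]
If $q>1$, the axes in each of the first three pairs leave $z$ along $A(c)$ in opposite directions, so the whole overlap lies along the two rays. If $q\le1$, each pair of rays points to the outer end. Indeed, agreement of their initial directions is the relation \eqref{parity} for the neighbor $0+b_i$, which has index $\nu_i$.

By Step 1 the first three pairs agree for length at least $\min(L_1,L_3)$. Hence so do $R_2$ and $R_4$. For $q>1$ this contradicts the bound $L_2$. For $q\le1$, the other interval of the second tangle is $A(g_1)\cap A(h_{-1})$, and it continues past $o$ on the relevant side only if $e=d'^2_0$. This is false by \eqref{first}, so again the bound $L_2$ is contradicted.
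\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $\tau$ is not detected. If $q\le1$ then $N=0$ by Lemmas \ref{level0} and \ref{level1}. By Lemma \ref{axis}, Proposition \ref{list} and Lemma \ref{exclude}, the system is special. This contradicts Propositions \ref{count} and \ref{rays}.

If $q>1$, Lemma \ref{slide} gives an arc in $\{|W|=1\}$ to a basic system satisfying \eqref{balanced}. This system is special, so it satisfies the conclusions of Proposition \ref{count}. Follow the arc backwards from level $1$. Until the level reaches $B_2$, none of the paths can leave its line. At level $B_2$ only the second can, and it must do so if the arc is to continue beyond the truncations of the special system. That would make $\sum p_i\ne0$. So the system of the action is such a truncation, at a level at most $B_2$. This contradicts Proposition \ref{rays}.
\end{proof}

\section{Two examples}\label{sec:examples}

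\subsection{The $(-2,3,7)$ pretzel knot}
The knot $K(-\frac12,\frac13,\frac17)$ has eight basic systems. The one ending at $(0,1,1)$ consists of flat paths and has $N=2$. It belongs to the fiber and gives $\tau_0=-18$. The system ending at $(0,0,0)$ has twist $2$. Its mirror has final turns $(2,-3,-7)$, so it is detected by Proposition \ref{list}. The other six do not occur for any action without an invariant line.

There are two systems of level greater than $1$ with $\sum p_i=0$. They have levels $\frac52$ and $6$, and twists $\frac12$ and $-2$. We recover the strongly detected slopes $20$, $\frac{37}2$ and $16$ of \cite{Ma}.

\subsection{An undetected Seifert slope}

\begin{proof}[Proof of Theorem \ref{seifert}]
The knot is hyperbolic by \cite{Oe}. It bounds a surface $S$ obtained from the $(2,2,-2,-4)$ pretzel surface by plumbing $1$, $1$ and $5$ Hopf bands onto the first three bands. The Seifert matrix is unimodular, so $S$ has minimal genus. The pretzel surface is not a fiber \cite[Theorem 6.7]{Ga2}, and so neither is $S$ \cite{Ga1}. Hence the knot is not fibered.

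Each tangle has two basic paths, both straight. Let $\gamma^0$ be the system in which all end at $0$. Its paths are reversible, with final turns $(2,2,-2,-4)$. The trivial Markov maps along it give an abelian representation, so $\tau(\gamma^0)=\tau_0$. Changing the four paths changes $(\tau,N)$ by
\[
(-6,1),\quad(-6,1),\quad(14,-1),\quad(8,-1)
\]
respectively. No nonempty sum of these has $\tau=0$ or $\tau+2N=0$.

At level $q=1+u$ with $0<u\le2$, the sum $p_1+p_2$ is one of $2u$, $1+\frac32u$ and $2+u$. The sum $-p_3-p_4$ is one of $\frac43u$, $1+u$, $1+\frac76u$ and $2+\frac56u$. They agree only at $u=1,\frac65,\frac{12}7,\frac32$, where $\tau-\tau_0=4,\frac{48}5,\frac{78}7,11$. For $q\ge3$ we have $p_1+p_2=\frac43q>-p_3-p_4$. So a representation of slope $0$ has system $\gamma^0$. We show that it is reducible.

If $t^2=k^2$ then $a^2_0$ and $a^2_1$ have a common eigenvector, so $I^2$ is unbounded. Lemma \ref{intervals}, applied to the first two tangles, says that it is bounded.

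Suppose $t=0$. If $c\ne1$ then $c$ is unipotent and each string is reducible, so all generators fix the eigenline of $c$. If $c=1$, Lemma \ref{tight} applied to the three flat paths shows that all generators have the same axis. In both cases the representation is reducible.

For all other $t$ the strings are irreducible. So the frames are those of Lemma \ref{matrices}, with $\Lambda=(1-c)/t$, and $F=0$. By \eqref{reduction},
\[
\bW-1=y_4^2(y_4^2-2)=\pm y_4s.
\]
With this system and $|\lambda|>1$ the function $W$ has no poles, so $F=0$ forces $s=0$. As in Lemma \ref{lift}, for each choice of discs $F$ has no zero near $y_4=\pm\sqrt2$ and exactly one near $y_4=0$. That zero is the trivial one at $t=0$, a contradiction.
\end{proof}

\section{Final Remarks}\label{sec:final}

\subsection{Length four}
The function $W$ does not depend on the order of the tangles, but the conditions of Lemma \ref{intervals} do. For three tangles all orders give the same knot. For four they do not, and this accounts for the examples of Chesebro and Tillmann. In the terms of Lemma \ref{level1}, their undetected surface has types (U,\,D,\,D,\,U). The two zeros of $W$ are cancelled by two poles, although Lemma \ref{intervals} excludes only the mutant order (U,\,D,\,U,\,D). The knot of Theorem \ref{seifert} similarly has a fibered mutant.

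\subsection{Other small knots}
We have not determined which even slopes are detected in every length, and Question \ref{q} remains open outside the Montesinos knots. Theorem \ref{main} is evidence for a negative answer. In each case where the count of solutions left no irreducible character, including the sporadic cases of Propositions \ref{list} and \ref{count}, the corresponding action on a tree was also impossible. It would be interesting to explain this agreement without a case analysis.

\end{document}
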